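# Square-Wave Perceptrons Are Collision Resistant Under Learning with Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-wave perceptron, composed with an error-correcting code, has been proposed as a collision resistant hash function on the evidence of an overlap gap property. Rigorous lower bounds for networks of this type have so far covered only online algorithms. We prove collision resistance against all polynomial-time algorithms, assuming the hardness of learning with errors (LWE). With Gaussian weights, $N$ inputs and half-period $\delta\le(N\ln N)^{-1/2}$, the perceptron is secure at every constraint density $\alpha\in(0,1)$, and no code is needed. The scale $N^{-1/2}$ is optimal for nearly exponential security. The result survives when the oscillations are confined to a window of width $O(\alpha^{-1/2})$, which matches a known attack. For fixed $\delta$, we construct codes approaching the Gilbert–Varshamov bound for which the proposed hash function is provably secure. We also prove an unconditional online lower bound for $\alpha\gtrsim\delta^2\ln(1/\delta)$.

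---

A layer of neurons with binary outputs compresses its input whenever there are fewer neurons than input bits. Let $\mathbf A\in\mathbb R^{P\times N}$ have independent standard Gaussian entries, and put $\alpha=P/N$. The *square-wave perceptron* (SWP) [1, 2] is the map

$$f_{\mathbf A}(\mathbf x)=\varphi_\delta\big(\mathbf A\mathbf x/\sqrt N\big),\qquad \mathbf x\in\{\pm1\}^N .$$

The activation acts on each coordinate. It has period $2\delta$ and equals $+1$ on $[0,\delta)$ and $-1$ on $[\delta,2\delta)$.

A *collision* is a pair $\mathbf x\ne\mathbf y$ with the same output, and its overlap is $q_1=\mathbf x^\top\mathbf y/N$. The map is *collision resistant* if every polynomial-time algorithm, given $\mathbf A$, finds a collision with probability $N^{-\omega(1)}$. If it is also shrinking, it is a *collision resistant hash function* (CRH).

Benedetti et al. [1] conjectured that, for suitable constants $\delta$ and $\alpha$, the SWP becomes a CRH once its inputs are restricted to an error-correcting code. Their evidence is an overlap gap property (OGP), derived by a first-moment computation under a symmetric ansatz, together with message-passing experiments.

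The same authors later proved an OGP and a lower bound against online algorithms for a different activation, whose sign changes are placed at random in a window $[-\kappa,\kappa]$ with $\kappa\ge C/\sqrt\alpha$ [3]. For small $\alpha$ and $\kappa\le c/\sqrt\alpha$ they gave an efficient attack. They left open lower bounds for broader classes of algorithms, including spectral, lattice-based and quantum ones.

Lattice reductions are known for neighboring problems. Vafa and Vaikuntanathan [4] treat the symmetric perceptron when $N$ is polynomially larger than $P$. Related hardness underlies a hash function built from rounded Gaussian projections [5]. Song, Zadik and Bruna [6] treat the learning of periodic neurons. None of these addresses collisions of neurons with one-bit outputs.

## I. Summary of Our Contributions

Section II shows that every collision yields a short integer vector with a large Fourier coefficient, which we call a resonance. Section III shows that finding a resonance breaks LWE. This gives our main result: **the SWP itself is a CRH when $\delta\le(N\ln N)^{-1/2}$** (Theorem 1). It holds against every efficient algorithm, for collisions at every Hamming distance, and at every fixed $\alpha\in(0,1)$.

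Theorem 2 extends this to non-periodic activations. For the rapidly oscillating truncated square wave, it shows that the window width $\Theta(1/\sqrt\alpha)$ identified in [3] is the threshold for all polynomial-time algorithms.

Section IV keeps $\delta$ fixed, as in [1]. Theorem 3 proves that the coded construction is a CRH for a suitable ensemble of codes. Theorem 4 proves an online lower bound for the square wave, an activation not covered by [3]. Section V gives two attacks that limit the range of $\delta$ in Theorem 1.

These results do not settle the conjecture of [1] in full. Theorem 1 lets $\delta$ decrease with $N$. In Theorem 3 the hardness is supplied by the code, and Theorem 4 concerns a restricted class of algorithms. Complete proofs are in the Supplemental Material.

## II. Collisions and Resonances

Write $\mathbb T=\mathbb R/\mathbb Z$ and $L=2\delta\sqrt N$, and let $\mathbf A_\mu$ be row $\mu$ of $\mathbf A$. For $\mathbf z\in\mathbb Z^N$, define the phase of neuron $\mu$ and the associated Weyl sum by

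$$\theta_\mu(\mathbf z)=\frac{\mathbf A_\mu\cdot\mathbf z}{L}\bmod 1,\qquad W(\mathbf z)=\frac1P\sum_{\mu=1}^P e^{2\pi i\theta_\mu(\mathbf z)} .$$

Neuron $\mu$ outputs $+1$ on input $\mathbf x$ exactly when $\theta_\mu(\mathbf x)\in[0,\frac12)$. A *$(B,\eta)$-resonance* is a nonzero $\mathbf z\in\mathbb Z^N$ with $\|\mathbf z\|_\infty\le B$ and $|W(\mathbf z)|\ge\eta$.

**Lemma 1.** *For every $\nu\in(0,1)$ there are an integer $H$ and a number $\eta\in(0,1)$ with the following property. Let $\mathbf A$ be any matrix, and let $\mathbf x,\mathbf y\in\{\pm1\}^N$ with $\mathbf x\ne\pm\mathbf y$. Suppose that no vector $k\mathbf x+l\mathbf y$ with integers $|k|,|l|\le H$ is a $(2H,\eta)$-resonance. Then, for all half-open intervals $I,J\subseteq[0,1)$,*

$$\Big|\tfrac1P\#\{\mu:\theta_\mu(\mathbf x)\in I,\ \theta_\mu(\mathbf y)\in J\}-|I||J|\Big|\le\nu .\tag{1}$$

A collision leaves the box $[0,\frac12)\times[\frac12,1)$ empty, which violates (1) with $\nu=1/5$. One of a bounded number of combinations of $\mathbf x$ and $\mathbf y$ is therefore a resonance. The attacker's freedom to choose both inputs, a central difficulty in [1, 3], is reduced to the choice of a single vector.

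## III. Collision Resistance from Lattice Problems

### A. Learning with Errors

Let $\mathbf C\in\mathbb Z_q^{n\times N}$ and $\mathbf s\in\mathbb Z_q^n$ be uniform, and let $\mathbf e\sim\mathcal N(0,\sigma^2\mathbf I_N)$. The problem $\mathrm{LWE}(n,N,q,\sigma)$ is to distinguish

$$\big(\mathbf C,\ \mathbf s^\top\mathbf C/q+\mathbf e^\top \bmod 1\big)\quad\text{from}\quad(\mathbf C,\mathbf u),$$

where $\mathbf u$ is uniform on $\mathbb T^N$ [7].

**LWE assumption.** Whenever $N$ and $q$ are polynomially bounded in $n$ and $\sigma q\ge\sqrt n$, every polynomial-time distinguisher has negligible advantage.

For $\sigma<1/3$ and $\sigma q\geq\sqrt n$, a distinguisher gives a quantum algorithm approximating the lattice problems GapSVP and SIVP within a factor $\tilde O(n/\sigma)$ on every $n$-dimensional lattice [7, 8]. Our reductions run the attacker once. They therefore cover quantum attackers if the assumption holds for quantum distinguishers.

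### B. Resonances Are Hard to Find

Throughout this section, $c$ is an arbitrary constant and

$$N^{-c}\le\delta\le(N\ln N)^{-1/2}.\tag{2}$$

The lower bound serves only to keep sampling and arithmetic efficient.

**Proposition 1.** *Let $N\ge3$, $P\le N$, $B\ge1$ and $0<\eta\le1$, and assume (2). Set*

$$q=\Big\lceil\frac{40BN}{\eta}\Big\rceil,\qquad \sigma=\frac{\sqrt P}{q},\qquad n=\Big\lfloor\frac{\eta^2P}{32\ln q}\Big\rfloor ,$$

*and suppose $n\ge1$. If an algorithm finds a $(B,\eta)$-resonance with probability $p$, then one call to it and polynomial additional work solve $\mathrm{LWE}(n,N,q,\sigma)$ with advantage at least*

$$\frac{p-20e^{-\eta^2P/32}}{4P}.$$

The idea is as follows. Under (2), the matrix $\mathbf A/L\bmod1$ is almost uniform. By LWE it can be replaced, undetectably, by a noisy matrix of low rank modulo one, built from a matrix $\mathbf C$ that the attacker never sees. After this replacement every resonance lies in the kernel of $\mathbf C$. Before it, the attacker's output is independent of $\mathbf C$ and is unlikely to lie in the kernel. This difference distinguishes the two cases.

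The noisy low-rank matrix is the standard "lossy mode" of LWE [9], which Alwen et al. [10] applied to rounded linear maps. Lifting uniform residues to Gaussian vectors is also a standard tool [11]. Our contribution is to combine them with Lemma 1, so that one output bit per neuron suffices.

### C. Collision Resistant Hash Function

**Theorem 1.** *Assume LWE and (2). Fix $\varepsilon,\nu>0$ and let $N^\varepsilon\le P<N$. Every polynomial-time algorithm has negligible probability of finding $\mathbf x\ne\mathbf y$ such that $f_{\mathbf A}(\mathbf x)$ and $f_{\mathbf A}(\mathbf y)$ differ in fewer than $(\frac12-\nu)P$ positions. In particular, $f_{\mathbf A}$ is a CRH.*

An efficient attacker thus cannot even make two outputs agree on 51% of the neurons.

At fixed $\alpha$, the LWE parameters are $n=\Theta(N/\log N)$, $q=\Theta(N)$ and $\sigma=\Theta(N^{-1/2})$. The worst-case approximation factor is then $\tilde O(n^{3/2})$.

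Measure the cost of an attack by its running time divided by its success probability, or by its advantage in the case of LWE. If LWE with these parameters has cost $2^{\Omega(n)}$, then Proposition 1 shows that finding a collision has cost $2^{\Omega(N/\log N)}$.

### D. Non-Periodic Activations

For $0<\lambda\le1$, put $I_+=[\frac{1-\lambda}4,\frac{1+\lambda}4)$ and $I_-=I_++\frac12$. Call an activation $\varphi:\mathbb R\to\{\pm1\}$ *$(\delta,\lambda,\kappa)$-oscillating* if

$$\varphi(h)=\pm1\quad\text{whenever}\quad |h|\le\kappa\ \text{ and }\ h/(2\delta)\bmod1\in I_\pm .$$

Its values elsewhere are arbitrary. The class contains the truncated square wave of [1], with $\lambda=1$. It also contains the activations obtained by moving each sign change by less than $(1-\lambda)\delta/2$. Different neurons may use different activations, drawn by any efficient procedure.

**Theorem 2.** *Assume LWE and (2). Fix $\alpha\in(0,1)$, $\lambda\in(0,1]$ and*

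$$\kappa>\frac2\lambda\Big(1+\frac1{\sqrt\alpha}\Big).$$

*Then a perceptron with $(\delta,\lambda,\kappa)$-oscillating activations is a CRH.*

For small $\alpha$, Theorem 1.1 of [3] finds a collision efficiently, with constant probability, for any activation that is constant on $[\kappa,\infty)$ with $\kappa\le c_0/\sqrt\alpha$. Here $c_0>0$ is a constant. For the truncated square wave satisfying (2), the two results locate the threshold for polynomial-time attacks at $\kappa=\Theta(1/\sqrt\alpha)$.

### E. Comparison with Ajtai's Function

Ajtai's function is $\mathbf x\mapsto\mathbf M\mathbf x\bmod q$ for a uniform matrix $\mathbf M$ [12]. In the range (2), the SWP is essentially the leading bit of each coordinate of this function, taken over $\mathbb T$.

The classical security proof does not apply to that bit. A collision says only that each coordinate of $\mathbf M(\mathbf x-\mathbf y)$ lies within $q/2$ of zero, which is true of almost every pair. Indeed, Ref. [1] expects a one-bit variant of Ajtai's function to be insecure. Theorem 1 shows that, at our parameters, the leading-bit variant is secure unless LWE is easy.

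## IV. Perceptrons with a Fixed Period

### A. Composition with an Error-Correcting Code

**Theorem 3.** *Assume LWE. Fix $\delta>0$, $q_{\rm code}\in(0,1)$ and $0<\alpha<r<1$, and let $K_0=\lfloor rN\rfloor$. Let $\mathrm{ECC}:\{0,1\}^{K_0}\to\{\pm1\}^N$ be efficiently computable, with overlap at most $q_{\rm code}$ between the encodings of distinct messages. There is an efficiently samplable and computable map*

$$\rho:\{0,1\}^K\to\{0,1\}^{K_0},\qquad K=\big(1-O(1/\log N)\big)K_0,$$

*independent of $\mathbf A$ and injective except with negligible probability, such that $f_{\mathbf A}\circ\mathrm{ECC}\circ\rho$ is a CRH.*

The map $\mathrm{ECC}\circ\rho$ encodes a subcode with the same asymptotic rate and no smaller distance. Random linear codes provide $\mathrm{ECC}$ at every rate below the Gilbert–Varshamov bound. The construction of [1] is therefore provably secure with these subcodes, for every $\delta$ and every asymptotic compression ratio $\alpha/r\in(0,1)$.

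The proof adapts the principle that a lossy function followed by a universal hash is collision resistant [13, 14]. The perceptron plays the role of the universal hash. For this reason the theorem also holds below the OGP threshold, and it is not evidence for the OGP criterion.

### B. An Online Lower Bound

In the next result the hardness comes from the network alone. An *online* algorithm receives the columns of $\mathbf A$ in order and must fix $(x_j,y_j)$ before seeing column $j+1$. Its computing power is unlimited.

**Theorem 4.** *There is an absolute constant $C_0$ such that the following holds for $\delta\le\frac12$, $\delta^2N\ge2$ and $\alpha\ge C_0\delta^2\ln(1/\delta)$. Every online algorithm finds a collision of the SWP with $|q_1|\le1-C_0\delta^2$ with probability at most $C_0e^{-\delta^2N}$.*

The proof uses no ansatz and no OGP. Each step of the algorithm damps every Weyl sum to which it contributes, and the algorithm has too little control to rebuild the sum.

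## V. Algorithmic Attacks

**Proposition 2.** *Let $\delta\le1$.*

*(a) If $\delta\ge6/\sqrt N$, a fixed pair of inputs at Hamming distance one collides with probability at least $\exp\big(-6P/(\delta\sqrt N)\big)$.*

*(b) If $N$ is even and $\delta\ge26\sqrt{P/N}\,\ln N$, a polynomial-time algorithm finds a collision with $q_1=0$ with probability $1-o(1)$.*

Part (a) is a non-asymptotic form of the single-flip estimate in [1]. For $\delta=N^{-1/2+b}$ with $0<b\le\frac12$, it gives an attack of cost $2^{O(N^{1-b})}$. Hence, at fixed $\alpha$ and under exponential hardness of LWE, $N^{-1/2}$ is the largest power of $N$ at which the uncoded SWP has security $2^{N^{1-o(1)}}$.

Part (b) solves and rounds a linear program, as is common in discrepancy algorithms [15]. Taking $P=N^\varepsilon$ with $\varepsilon$ small, it shows that Theorem 1 as stated fails if the exponent $-\frac12$ in (2) is increased.

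## VI. Conclusions

A single Gaussian layer with one-bit outputs is a collision resistant hash function under a standard assumption, provided its activation oscillates fast enough. Neither a code nor exact periodicity is required.

The main remaining question is security against all efficient algorithms at fixed $\delta$, either without a code or with a linear code. Our reduction needs the entries of $\mathbf A$ to be nearly uniform modulo $L$, so that case appears to require a different idea.

---

# Supplemental Material

## Appendix A: Conventions and Standard Facts

As is usual for continuous LWE, we describe algorithms on real numbers. Implementations keep polynomially many bits and sample to statistical error $2^{-N}$. This changes phases and acceptance probabilities by exponentially small amounts. Lemma 1 holds for every matrix, including a rounded one, and the estimates below have room for these errors.

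We use Hoeffding's inequality, Gaussian concentration for Lipschitz functions, and three further facts.

**Fact 1 (Erdős–Turán–Koksma [16, Theorem 1.21]).** Take $P$ points $(u_\mu,v_\mu)\in\mathbb T^2$ and an integer $H\ge1$. The fraction of points in any half-open box differs from the area of the box by at most

$$\frac94\Bigg(\frac2{H+1}+\sum_{0<\max(|k|,|l|)\le H}\frac{\big|\frac1P\sum_\mu e^{2\pi i(ku_\mu+lv_\mu)}\big|}{\max(1,|k|)\max(1,|l|)}\Bigg).$$

**Fact 2 ([17]).** For a $P\times N$ standard Gaussian matrix with $P\le N$, each of the bounds $s_{\max}\le\sqrt N+\sqrt P+t$ and $s_{\min}\ge\sqrt N-\sqrt P-t$ on its singular values fails with probability at most $e^{-t^2/2}$.

**Fact 3 (hybrid argument).** Let $\mathbf S\in\mathbb Z_q^{P\times n}$ be uniform, and let $\mathbf E$ have independent $\mathcal N(0,\sigma^2)$ entries. Suppose a test distinguishes $(\mathbf C,\mathbf S\mathbf C/q+\mathbf E\bmod1)$ from $(\mathbf C,\mathbf U)$, with $\mathbf U$ uniform, with advantage $a$. Then LWE can be solved with advantage $a/P$.

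To see this, place the LWE challenge in a random row. Generate the earlier rows as LWE samples with fresh secrets, and the later rows uniformly.

## Appendix B: Resonances

### 1. Proof of Lemma 1

Take $H=\lceil9/\nu\rceil$ and $\eta=2\nu/\big(9(2H+1)^2\big)$. Since $\mathbf x\ne\pm\mathbf y$, the vector $k\mathbf x+l\mathbf y$ is nonzero whenever $(k,l)\ne(0,0)$, and its entries are at most $2H$ in absolute value. By hypothesis, $|W(k\mathbf x+l\mathbf y)|<\eta$.

These are the exponential sums of Fact 1 for the points $(\theta_\mu(\mathbf x),\theta_\mu(\mathbf y))$. The discrepancy is therefore at most

$$\frac94\Big(\frac2{H+1}+(2H+1)^2\eta\Big)\le\nu .\qquad\blacksquare$$

### 2. Proof of Proposition 1

**Lifting.** For $u\in\mathbb T$, let $\mathrm{Lift}(u)$ be a random point $a\in L(u+\mathbb Z)$, chosen with probability proportional to $e^{-a^2/2}$. By (2), the region $|a|\le N$ contains polynomially many candidates, so this can be sampled efficiently.

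Let $\gamma$ be the standard Gaussian density. Let $\psi$ be the density of $g/L\bmod1$ for $g\sim\gamma$. For uniform $u$, the point $\mathrm{Lift}(u)$ has density $\gamma(a)/\psi(a/L)$.

Since $L^2\le4/\ln N$, we have $2\pi^2/L^2\ge4\ln N$. Poisson summation gives

$$\psi(u)=\sum_{k\in\mathbb Z}e^{-2\pi^2k^2/L^2}e^{2\pi iku}\le1+3N^{-4}.$$

Also $(1+3N^{-4})^{PN}\le e^{3/N^2}<2$. Hence lifting a uniform $\mathbf U\in\mathbb T^{P\times N}$ entry by entry gives a matrix whose density is everywhere at least half the Gaussian density.

**The test.** Given $(\mathbf C,\mathbf U)$, set $\mathbf A=\mathrm{Lift}(\mathbf U)$ and run the algorithm on $\mathbf A$ alone. Accept if its output $\mathbf z$ is a $(B,\eta)$-resonance and $\mathbf C\mathbf z\not\equiv0\pmod q$. Note that $\theta_\mu(\mathbf z)=\mathbf U_\mu\cdot\mathbf z\bmod1$.

**Uniform case.** By the density bound, $\mathbf z$ is a resonance with probability at least $p/2$. A resonance is nonzero modulo $q$, because $B<q$.

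The matrix $\mathbf C$ is independent of $(\mathbf A,\mathbf z)$. Given a resonance $\mathbf z$, the coordinates of $\mathbf C\mathbf z$ are therefore independent and uniform on a nontrivial subgroup of $\mathbb Z_q$. They all vanish with probability at most $2^{-n}\le\frac12$. The test accepts with probability at least $p/4$.

**LWE case.** Now $\mathbf U=\mathbf S\mathbf C/q+\mathbf E\bmod1$. For $\mathbf t\in\mathbb Z_q^n$, put

$$F(\mathbf t)=\frac1P\sum_\mu e^{2\pi i\,\mathbf S_\mu\cdot\mathbf t/q}.$$

For fixed $\mathbf t\ne0$ the summands are independent, have modulus one and have mean zero. Hoeffding's inequality for the real and imaginary parts gives

$$\Pr\big[|F(\mathbf t)|\ge\eta/2\big]\le4e^{-\eta^2P/16}.$$

There are at most $q^n\le e^{\eta^2P/32}$ choices of $\mathbf t$. Together with Fact 2, this shows that

$$\max_{\mathbf t\ne0}|F(\mathbf t)|<\frac\eta2\qquad\text{and}\qquad\|\mathbf E\|_{\rm op}\le3\sigma\sqrt N\tag{B1}$$

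hold except with probability $4e^{-\eta^2P/32}+e^{-N/2}\le5e^{-\eta^2P/32}$.

Assume (B1). For every integer vector with $\|\mathbf z\|_\infty\le B$,

$$|W(\mathbf z)-F(\mathbf C\mathbf z)|\le\frac{2\pi}P\|\mathbf E\mathbf z\|_1\le\frac{2\pi}{\sqrt P}\cdot3\sigma\sqrt N\cdot B\sqrt N=\frac{6\pi BN}q<0.48\,\eta .$$

So $\mathbf C\mathbf z\not\equiv0$ implies $|W(\mathbf z)|<0.98\,\eta$. This holds for all such $\mathbf z$ at once, so the test rejects whatever the algorithm outputs.

The two acceptance probabilities differ by at least $p/4-5e^{-\eta^2P/32}$. Fact 3 completes the proof. $\blacksquare$

## Appendix C: Proof of Theorems 1 and 2

We treat both theorems together. Theorem 1 corresponds to $\lambda=1$ and $\kappa=\infty$. Fix a small $\nu'>0$, and take $H$ and $\eta$ from Lemma 1 applied to $\nu'$.

Suppose an efficient algorithm outputs $\mathbf x\ne\mathbf y$. If $\mathbf y\ne-\mathbf x$, put $\mathbf y'=\mathbf y$. Otherwise let $\mathbf y'$ be $\mathbf x$ with its first sign reversed. In both cases $\mathbf y'\ne\pm\mathbf x$.

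Testing all vectors $k\mathbf x+l\mathbf y'$ with $|k|,|l|\le H$ is an efficient search for a $(2H,\eta)$-resonance. In Proposition 1 we have $\sigma q=\sqrt P\ge\sqrt n$. Moreover, $N$ and $q$ are polynomial in $n$, because $P\ge N^\varepsilon$. By the LWE assumption, the search succeeds with negligible probability. We may therefore assume that (1) holds for $(\mathbf x,\mathbf y')$ with error $\nu'$.

Call neuron $\mu$ *separating* if one of $\theta_\mu(\mathbf x),\theta_\mu(\mathbf y)$ lies in $I_+$ and the other lies in $I_-$. Each of these intervals has length $\lambda/2$.

- If $\mathbf y\ne-\mathbf x$, apply (1) to $I_+\times I_-$ and $I_-\times I_+$. The fraction of separating neurons is at least $\lambda^2/2-2\nu'$.
- If $\mathbf y=-\mathbf x$, then $\theta_\mu(\mathbf y)=-\theta_\mu(\mathbf x)$. Negation exchanges the interiors of $I_+$ and $I_-$. Apply (1) with $J=[0,1)$ to intervals exhausting these interiors. The fraction of separating neurons is at least $\lambda-2\nu'\ge\lambda^2/2-2\nu'$.

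For the square wave, every separating neuron gives different outputs on $\mathbf x$ and $\mathbf y$. Taking $\nu'\le\nu/2$ proves Theorem 1.

For Theorem 2, a separating neuron gives different outputs unless its field on $\mathbf x$ or on $\mathbf y$ leaves $[-\kappa,\kappa]$. By Fact 2,

$$\|\mathbf A\|_{\rm op}\le\sqrt P\,(1+\alpha^{-1/2}+\nu')$$

except with probability $e^{-\nu'^2P/2}$. Every input satisfies $\|\mathbf A\mathbf x/\sqrt N\|_2\le\|\mathbf A\|_{\rm op}$, so at most $\|\mathbf A\|_{\rm op}^2/\kappa^2$ of its fields leave the window. The fraction of differing outputs is thus at least

$$\frac{\lambda^2}2-2\nu'-\frac{2(1+\alpha^{-1/2}+\nu')^2}{\kappa^2}.$$

By the hypothesis on $\kappa$, this is positive for small $\nu'$. $\blacksquare$

## Appendix D: Proof of Theorem 3

**Construction.** Take $N$ large and set

$$\ell=\lceil\log_2N\rceil,\quad D=2^\ell,\quad k_0=\lfloor K_0/\ell\rfloor,\quad k=\Big\lfloor k_0\,\frac{\ell-1}{\ell+2}\Big\rfloor,\quad K=k\ell .$$

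Read a message as a vector $\mathbf m\in\{0,\dots,D-1\}^k$. Draw $\mathbf V\in\mathbb T^{k_0\times k}$ uniformly, and define

$$\rho(\mathbf m)=\big\lfloor D\,(\mathbf V\mathbf m\bmod1)\big\rfloor\in\{0,\dots,D-1\}^{k_0},$$

written in binary and padded with zeros to length $K_0$. This is a rounded linear map of the kind studied in [10]. We have $K=(1-O(1/\log N))K_0$, so $K>P$ and the composed function is shrinking.

**Injectivity.** If $\rho(\mathbf m)=\rho(\mathbf m')$, every coordinate of $\mathbf V(\mathbf m-\mathbf m')$ is within $1/D$ of an integer. For a fixed nonzero difference this has probability $(2/D)^{k_0}$. There are fewer than $(2D)^k$ differences. So $\rho$ fails to be injective with probability at most

$$2^{(\ell+1)k-(\ell-1)k_0}\le2^{-k}.$$

**The perceptron separates any fixed pair.** Take two distinct codewords, with overlap $q_1\le q_{\rm code}$. Their fields $h,h'$ at one neuron are standard Gaussians with correlation $q_1$.

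The activation is odd almost everywhere. Its coefficients $a_j$ in the orthonormal Hermite basis therefore vanish for even $j$, and $\sum_ja_j^2=1$. Hence

$$\mathbb E\,\varphi_\delta(h)\varphi_\delta(h')=\sum_{j\text{ odd}}a_j^2q_1^j\le\max(q_1,0)\le q_{\rm code}.$$

The two codewords collide with probability at most $\big((1+q_{\rm code})/2\big)^P$.

**Lossy mode.** Take $n=\lfloor\sqrt N\rfloor$, $q=N^5$ and $\sigma=N^{-4}$, and suppose that $\mathbf V=\mathbf S\mathbf C/q+\mathbf E\bmod1$. Except with negligible probability, every entry of $\mathbf E$ is at most $\sigma\sqrt N$ in absolute value. Since $D<2N$, every message then satisfies

$$\|\mathbf E\mathbf m\|_\infty\le kD\sigma\sqrt N\le1/D .$$

Given $\mathbf C\mathbf m\bmod q$, each coordinate of $\rho(\mathbf m)$ can take at most three values. The image of $\rho$ thus has at most $q^n3^{k_0}=2^{O(N/\log N)}$ elements.

This image is independent of $\mathbf A$. By a union bound over pairs, $f_{\mathbf A}\circ\mathrm{ECC}$ is injective on it except with probability $e^{-\Omega(N)}$.

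**Reduction.** Given $\mathbf V$, sample $\mathbf A$ and run the collision finder. Accept if it returns a collision $(\mathbf m,\mathbf m')$ with $\rho(\mathbf m)\ne\rho(\mathbf m')$.

For uniform $\mathbf V$, the acceptance probability is at least the success probability of the finder minus $2^{-k}$. In the lossy mode it is negligible. By Fact 3 and the LWE assumption, the success probability is negligible. $\blacksquare$

## Appendix E: Proof of Theorem 4

Take $H$ and $\eta$ from Lemma 1 with $\nu=1/5$. Put $B=2H$ and $\omega=\pi/(\delta\sqrt N)$, and condition on the coins of the algorithm.

Fix $(k,l)\ne(0,0)$ with $|k|,|l|\le H$, and let $\mathbf w=k\mathbf x+l\mathbf y$. The entry $w_j$ depends only on the first $j$ columns. Define

$$\zeta_{\mu,j}=\exp\Big(i\omega\sum_{s\le j}A_{\mu s}w_s\Big),\qquad M_j=\frac1P\sum_\mu\zeta_{\mu,j},$$

so that $M_0=1$ and $M_N=W(\mathbf w)$.

**One step.** For an integer $m$, let

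$$R_j(m)=\frac1P\sum_\mu\zeta_{\mu,j-1}\Big(e^{i\omega mA_{\mu j}}-e^{-\omega^2m^2/2}\Big).$$

Then $R_j(0)=0$ and

$$M_j=e^{-\omega^2w_j^2/2}M_{j-1}+R_j(w_j).\tag{E1}$$

Condition on the first $j-1$ columns. The real and imaginary parts of $R_j(m)$ are centered functions of column $j$ with Lipschitz constant $\omega|m|/\sqrt P$. By Gaussian concentration,

$$G_j=\max_{0<|m|\le B}\frac{\sqrt P\,|R_j(m)|}{\omega|m|}\qquad\text{satisfies}\qquad\Pr[G_j>t\mid\text{past}]\le8Be^{-t^2/4}.$$

The maximum over $m$ accounts for the algorithm choosing $w_j$ after it sees the column.

**Large steps are rare.** Put $T=2\sqrt{\ln(80B/\delta^2)}$. Using $\int_{\mathbb R}e^{s-s^2/4}\,ds=2e\sqrt\pi<10$, we obtain

$$\mathbb E\big[e^{(G_j-T)_+}\mid\text{past}\big]\le1+8Be^{-T^2/4}\int_0^\infty e^{s-s^2/4}\,ds\le1+\delta^2 .$$

By iterated conditioning and Markov's inequality,

$$\sum_j(G_j-T)_+\le2\delta^2N\tag{E2}$$

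except with probability $e^{-\delta^2N}$.

**Summation.** Unrolling (E1) gives

$$|M_N|\le e^{-\omega^2\|\mathbf w\|^2/2}+\frac\omega{\sqrt P}\sum_jb_jG_j,\qquad b_j=|w_j|\exp\Big(-\frac{\omega^2}2\sum_{s>j}w_s^2\Big).$$

Each $b_j$ is at most $B$. Every nonzero $w_s$ has $w_s^2\ge1$, so

$$\sum_jb_j\le B\sum_{t\ge0}e^{-\omega^2t/2}\le B\Big(1+\frac2{\omega^2}\Big)\le B\delta^2N .$$

On the event (E2), it follows that $\sum_jb_jG_j\le B\delta^2N(T+2)$.

Now suppose $|q_1|\le1-C_0\delta^2$. Then $\mathbf x$ and $\mathbf y$ agree in at least $C_0\delta^2N/2$ positions, where $|w_j|=|k+l|$. They also differ in at least that many positions, where $|w_j|=|k-l|$. One of $k\pm l$ is nonzero, so $\|\mathbf w\|^2\ge C_0\delta^2N/2$. Therefore

$$|W(\mathbf w)|\le e^{-C_0}+\pi B(T+2)\frac\delta{\sqrt\alpha}.$$

For $\delta\le\frac12$ we have $T+2=O(\sqrt{\ln(1/\delta)})$. The right side is thus less than $\eta$ once $C_0$ is a large enough absolute constant.

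Take a union bound over the fewer than $(2H+1)^2$ pairs $(k,l)$. Except with probability $C_0e^{-\delta^2N}$, an output with $|q_1|\le1-C_0\delta^2$ satisfies (1), and so is not a collision. $\blacksquare$

## Appendix F: Proof of Proposition 2

### 1. A Single Flip

At one neuron, the unnormalized fields of the two inputs are $Z\pm g$, with $Z\sim\mathcal N(0,N-1)$ and $g\sim\mathcal N(0,1)$ independent. The outputs can differ only if $Z$ is within $|g|$ of a multiple of $b=\delta\sqrt N$.

The density $\pi_Z$ of $Z$ is unimodal, and $b\le\sqrt N$. For every $t$,

$$\sum_{k\in\mathbb Z}\pi_Z(kb+t)\le\frac1b+\max\pi_Z\le\frac{1.57}b .$$

The outputs therefore differ with probability at most $2\,\mathbb E|g|\cdot1.57/b\le3/b\le\frac12$. The neurons are independent, so the collision probability is at least $(1-3/b)^P\ge e^{-6P/b}$. $\blacksquare$

### 2. Linear Programming and Rounding

The hypotheses give $P\le N/(26\ln N)^2$. Split $\mathbf A=[\mathbf A^{(1)}\,|\,\mathbf A^{(2)}]$ into two halves, and put $\tau=13\sqrt P\ln N$. All estimates below hold with probability $1-o(1)$.

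Let $\mathbf v$ be the least-norm solution of $\mathbf A^{(1)}\mathbf v=\tau\mathbf 1$. Fact 2 gives $\|\mathbf v\|_2\le2\tau\sqrt{P/N}$. By rotation invariance the direction of $\mathbf v$ is uniform, so

$$\|\mathbf v\|_\infty\le4\sqrt{\ln N/N}\,\|\mathbf v\|_2<1 .$$

Hence the two polytopes

$$\{\mathbf u\in[-1,1]^{N/2}:\mathbf A^{(1)}\mathbf u=\tau\mathbf 1\},\qquad\{\mathbf u\in[-1,1]^{N/2}:\mathbf A^{(2)}\mathbf u=\mathbf 0\}$$

are nonempty. Compute a vertex of each. A vertex has at most $P$ coordinates in $(-1,1)$. Round these independently and without bias to obtain sign vectors $\mathbf x_1$ and $\mathbf x_2$.

All entries of $\mathbf A$ are at most $3\sqrt{\ln N}$ in absolute value. By Hoeffding's inequality and a union bound, rounding changes each row of either product by at most $6\sqrt P\ln N$.

Every coordinate of $\mathbf A^{(1)}\mathbf x_1\pm\mathbf A^{(2)}\mathbf x_2$ then lies in $[\sqrt P\ln N,\,25\sqrt P\ln N]\subset(0,\delta\sqrt N)$. Both $(\mathbf x_1,\mathbf x_2)$ and $(\mathbf x_1,-\mathbf x_2)$ are mapped to the all-ones output, and their overlap is zero. $\blacksquare$
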